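\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\slk}{\operatorname{sl}}

\title[Rasmussen invariants of cables detect tightness]{The Rasmussen invariants of cables detect the tight contact structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a fibered knot in $S^3$ supports the tight contact structure if and only if each of its positive cables has Rasmussen invariant equal to twice its genus. The same criterion holds for every slice-torus invariant, and for the smooth slice genus itself. The proof constructs surfaces of small genus in $Y\times[0,1]$ for cables of the binding of any overtwisted open book with connected binding on a closed three-manifold $Y$.
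\end{abstract}

\maketitle

\section{Introduction}

The concordance invariants $\tau$ of Ozsv\'ath and Szab\'o \cite{OS} and $s$ of Rasmussen \cite{Ras} both bound the slice genus, and both are sharp for torus knots. Rasmussen conjectured that $s=2\tau$. Hedden and Ording \cite{HO} disproved this with a twisted Whitehead double of the trefoil, and the question became which of the geometric properties of $\tau$ are shared by $s$. One of the strongest of these concerns contact structures. A fibered knot $K\subset S^3$ is the binding of an open book, which supports a contact structure $\xi_K$. If $g(K)$ denotes the Seifert genus, the following conditions on a fibered knot are equivalent:

\begin{enumerate}
\item $\xi_K$ is tight. By Eliashberg \cite{El}, it is then the standard structure.
\item $K$ is strongly quasipositive. The equivalence with (1) rests on work of Giroux \cite{Gi} and Rudolph \cite{Ru1}; see \cite{He1}.
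\item The Bennequin inequality is sharp for $K$. See \cite{He1,EV}, and \cite{IS} for the equivalence of (2) and (3) without fiberedness.
\item $\tau(K)=g(K)$. This is due to Hedden \cite{He1}.
\end{enumerate}

\noindent These knots also satisfy $s(K)=2g(K)$, and they appear in \cite{HO} as one of the families for which Rasmussen's conjecture holds. The converse is a different matter.

\bigskip
\noindent{\bf Question:} Can the Rasmussen invariant decide whether a fibered knot supports the tight contact structure?
\bigskip

Hedden's proof uses the top Alexander grading of knot Floer homology, for which no counterpart in Khovanov homology is known. Nor can one pass from $s$ to $\tau$, since the knot of \cite{HO} has $s=2g$ and $\tau=0$. We show that the answer is yes, provided that $s$ is evaluated on the cables of the knot.

Write $K_{n,q}$ for the $(n,q)$ cable of $K$, where $n$ is the longitudinal winding, and $g_4$ for the smooth slice genus. A \emph{slice-torus invariant} \cite{Liv,Lew} is a real-valued concordance homomorphism $\nu$ with $\nu\le g_4$, and with equality on positive torus knots. Examples are $\tau$, one half of the Rasmussen invariant over any field, and the suitably normalized $sl(N)$ invariants.

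\begin{theorem}\label{thm:main}
Let $K\subset S^3$ be a fibered knot and let $\nu$ be any slice-torus invariant, for instance $s/2$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\xi_K$ is tight;
\item[(b)] $\nu(K_{n,q})=g(K_{n,q})$ for all coprime $n,q\ge 1$;
\item[(c)] $\nu(K_{n,n+1})=g(K_{n,n+1})$ for infinitely many $n\ge1$;
\item[(d)] $g_4(K_{n,n+1})=g(K_{n,n+1})$ for infinitely many $n\ge1$.
\end{enumerate}
\end{theorem}

Thus, for a fibered knot, $\tau$ is maximal on all positive cables exactly when $s$ is. Condition (d) involves no homology theory and no contact geometry: it characterizes tightness by smooth surfaces in the four-ball. Some cabling is necessary in (d), since the figure-eight knot and the left-handed trefoil have $g_4=g$. Fiberedness is necessary too. There are twisted Whitehead doubles with $\tau=g$ which are not strongly quasipositive \cite{He1}, and they satisfy (d) by Hom's cabling formula \cite{Hom}.

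The new implication is (d)$\Rightarrow$(a). It holds in every three-manifold, and in a quantitative form. For a null-homologous knot in $Y$, let $g_4$ be the least genus of a smooth oriented surface in $Y\times[0,1]$ which it bounds in $Y\times\{1\}$. For $Y=S^3$ this is the usual slice genus.

\begin{theorem}\label{thm:ot}
Let $K$ be a fibered knot in a closed oriented three-manifold $Y$, and suppose that $\xi_K$ is overtwisted. Then there is an integer $N\ge1$ with the following properties, where $n$ and $q$ are coprime positive integers.
\begin{enumerate}
\item[(i)] If $n,q\ge N$, then $g_4(K_{n,q})<g(K_{n,q})$.
\item[(ii)] For each $n$ and all sufficiently large $q$,
$$g_4(K_{n,q})\le g(K_{n,q})-\lfloor n/N\rfloor .$$
\end{enumerate}
\end{theorem}

This should be compared with the work of Hedden and Raoux \cite{HR}. They conjecture that a page of an open book for a tight contact structure always minimizes genus in $Y\times[0,1]$, and they prove it when the Ozsv\'ath-Szab\'o contact invariant is non-zero. Positive cabling does not change the supported contact structure \cite{He2,BEV}. So their conjecture, together with Theorem \ref{thm:ot}, says that tightness can be read from the cables of any one supporting fibered knot. In particular, the equivalence of (a) and (d) holds in every $Y$ all of whose tight structures have non-zero contact invariant.

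We do not settle the strongest form of the Question, which asks whether $s(K)=2g(K)$ alone forces $\xi_K$ to be tight. What we can show is that this is entirely a question about $2$-cables.

\begin{theorem}\label{thm:two}
For a slice-torus invariant $\nu$, the following are equivalent:
\begin{enumerate}
\item[(a)] every fibered knot $K\subset S^3$ with $\nu(K)=g(K)$ supports the tight contact structure;
\item[(b)] every fibered knot $K\subset S^3$ with $\nu(K)=g(K)$ satisfies $\nu(K_{2,q})=g(K_{2,q})$ for all odd $q>0$.
\end{enumerate}
\end{theorem}

The proofs are geometric, and use nothing about $s$ beyond the slice-torus axioms. The main observation is that a positive Hopf plumbing on any surface can be found inside two parallel copies of that surface joined by two positive bands. Iterating, every positive stabilization of a page lies in a Seifert surface for a braided satellite of the binding. This is a converse to the theorem of Baker, Etnyre and Van Horn-Morris \cite{BEV} that positive cables are stabilizations. For the unknot it is close to Rudolph's theorem \cite{Ru1} that quasipositive surfaces lie in the fibers of torus links. We then use two known ideas. One is that an overtwisted open book can be stabilized until a page contains an unknot with framing zero; compare Goodman \cite{Go} and Yamamoto \cite{Ya}. The other is Rudolph's device \cite{Ru2} of completing a braid to a torus braid by adding positive crossings.

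For $\tau$, condition (b) of Theorem \ref{thm:two} follows from \cite{Hom}, so we recover Hedden's criterion. For $s$, see the cabling bounds of Van Cott \cite{VC} and the study of $2$-cables by Lewark and Zibrowius \cite{LZ}. It would be interesting to know whether the methods of the latter can decide this condition.

\section{Construction}

\subsection{Braided satellites}
Until Section \ref{sec:st}, $Y$ is a closed, connected, oriented three-manifold and $K\subset Y$ is an oriented knot with a connected Seifert surface $F$. All surfaces are smooth, compact and oriented, and have no closed components. For a null-homologous link $L\subset Y$, let $\chi_4(L)$ be the largest Euler characteristic of a surface in $Y\times[0,1]$ with boundary $L\times\{1\}$. For a knot, $\chi_4=1-2g_4$.

Identify a tubular neighborhood $V$ of $K$ with $S^1\times D^2$, using the framing given by $F$. A \emph{closed braid} will mean a link in $V$ which is positively transverse to the meridian disks. It is the closure of some $\beta\in B_n$, and we write $w(L)=w(\beta)$ for the exponent sum. If $L_1$ and $L_2$ are disjoint closed braids, then
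\begin{equation}\label{eq:writhe}
w(L_1\cup L_2)=w(L_1)+w(L_2)+2\lk(L_1,L_2),
\end{equation}
where the linking number is taken in $Y$. This is clear when $V$ is the standard unknotted solid torus in $S^3$. The linking number in $Y$ agrees with the one computed there. Indeed, both define homomorphisms $H_1(V\setminus L_1)\to\Z$ which equal $1$ on the meridians of $L_1$ and $0$ on the longitude of $\partial V$, and these classes generate.

The \emph{excess} of the closure $L$ of $\beta\in B_n$ is
$$e(\beta)=e(L)=\chi_4(L)-n\chi(F)+w(L).$$
Put $\delta_n=\sigma_1\cdots\sigma_{n-1}$, so that $\delta_n^n=\Delta_n^2$ is the full twist and $K_{n,q}$ is the closure of $\delta_n^q$. If $F$ is a fiber and $n,q$ are positive and coprime, then $K_{n,q}$ is fibered \cite{St}. Its fiber consists of $n$ copies of $F$ joined by $q(n-1)$ bands, so that $1-2g(K_{n,q})=n\chi(F)-q(n-1)$. In that case
\begin{equation}\label{eq:excess}
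e(\delta_n^q)=2\bigl(g(K_{n,q})-g_4(K_{n,q})\bigr).
\end{equation}

\begin{lemma}\label{lem:mono}
If $\beta'$ is obtained by inserting positive generators $\sigma_i$ into a word for $\beta\in B_n$, then $e(\beta')\ge e(\beta)$. In particular, $e(\delta_n^q)\ge e(\beta)$ for all sufficiently large $q$.
\end{lemma}

\begin{proof}
Inserting one generator is an oriented band move. It lowers $\chi_4$ by at most one and raises $w$ by exactly one. For the second statement, $\beta^{-1}\Delta_n^{2M}$ is a positive braid when $M$ is large \cite{Ga}. Hence $\delta_n^q$ is the product of $\beta$ and a positive word once $q\ge nM$.
\end{proof}

We call a surface $\Sigma\subset Y$ \emph{admissible on $n$ strands} if its boundary is a closed $n$-braid $L$ and
$$\chi(\Sigma)=n\chi(F)-w(L).$$
For such a surface, $e(L)=\chi_4(L)-\chi(\Sigma)$. The surface $F$ itself is admissible on one strand.

Let $\Sigma$ be admissible, and let $\Sigma'$ be a small push-off to either side, with the parallel orientation. Along any short interval of $\partial\Sigma$, the links $\partial\Sigma$ and $\partial\Sigma'$ are two parallel, coherently oriented strands. A \emph{positive band} over that interval is a half-twisted band joining $\Sigma$ to $\Sigma'$ whose effect on the boundary is to insert a positive crossing between these strands. This is the band which Seifert's algorithm assigns to a positive braid generator. We place it close to the interval, between the levels of $\Sigma$ and $\Sigma'$.

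\begin{lemma}\label{lem:adm}
Let $\Sigma$ be admissible on $n$ strands.
\begin{enumerate}
\item[(a)] The union of $m$ sufficiently close parallel copies of $\Sigma$ is admissible on $mn$ strands.
\item[(b)] The union of $\Sigma$, a sufficiently close push-off $\Sigma'$, and positive bands over finitely many given disjoint intervals is admissible on $2n$ strands.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the new boundary may be taken $C^1$-close to $L=\partial\Sigma$, so it is a closed braid. Each copy of $L$ bounds a copy of $\Sigma$ which misses the others. The copies therefore have pairwise linking number zero, and by \eqref{eq:writhe} their union has exponent sum $m\,w(L)$. This proves (a). For (b), each positive band raises the exponent sum by one and lowers the Euler characteristic by one.
\end{proof}

Positive excess will come from the following standard replacement argument.

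\begin{lemma}\label{lem:replace}
Let $\Sigma\subset Y$ be a surface, and let $S$ be a subsurface of its interior such that every component of $\Sigma\setminus S$ meets $\partial\Sigma$. Then
$$\chi_4(\partial\Sigma)-\chi(\Sigma)\ \ge\ \chi_4(\partial S)-\chi(S).$$
\end{lemma}

\begin{proof}
Choose a surface $G\subset Y\times[0,\frac12]$ with boundary $\partial S\times\{\frac12\}$ and $\chi(G)=\chi_4(\partial S)$. After its corners are smoothed,
$$G\ \cup\ \bigl(\overline{\Sigma\setminus S}\times\{\tfrac12\}\bigr)\ \cup\ \bigl(\partial\Sigma\times[\tfrac12,1]\bigr)$$
is an embedded oriented surface of Euler characteristic $\chi_4(\partial S)+\chi(\Sigma)-\chi(S)$. It has no closed component, because each component of $G$ is attached to $\overline{\Sigma\setminus S}$, and each component of the latter reaches $\partial\Sigma$.
\end{proof}

\subsection{Hopf plumbings inside cables}
We recall the definition of plumbing. Let $a$ be a properly embedded arc in a surface $S\subset Y$, with a rectangular neighborhood $R$. Take a ball $\mathcal B$ lying to one side of $S$, with $\mathcal B\cap S=R\subset\partial\mathcal B$. Let $H\subset\mathcal B$ be a positive Hopf band such that $H\cap\partial\mathcal B=R$ and $a$ runs along the core of $H$. Then $S\cup H$ is the \emph{positive Hopf plumbing} along $a$. Up to isotopy it depends only on $a$ and the chosen side. When $S$ is a page of an open book, this operation is positive stabilization.

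\begin{prop}\label{prop:plumb}
Let $S$ be obtained from $F$ by $k$ successive positive Hopf plumbings. Then there is a connected surface $\Sigma$, admissible on $2^k$ strands, which contains a subsurface $S^*$ isotopic to $S$ in $Y$ with $H_1(S^*)\to H_1(\Sigma)$ injective. We may take $\Sigma$ to lie in any given neighborhood of $F$, and $\partial\Sigma$ in any given neighborhood of $K$.
\end{prop}

\noindent{\bf Remark:} The surface $F$ need not be a fiber here.

\begin{proof}
We use induction on $k$. For $k=0$, take $\Sigma=F$. Suppose that $S^*\subset\Sigma$ have been constructed for the first $k$ plumbings, and let $a\subset S^*$ be the arc along which the next is performed.

We first move the ends of $a$ to $\partial\Sigma$. Shrink $S^*$ into the interior of $\Sigma$. We claim that every component $C$ of $\overline{\Sigma\setminus S^*}$ meets $\partial\Sigma$. If not, then $\partial C$ is a non-empty union of components of $\partial S^*$. It is not all of $\partial S^*$, since $S^*\cup C$ would then be closed. As $S^*$ is connected, $\partial C$ is therefore non-zero in $H_1(S^*)$. But it bounds in $\Sigma$, which contradicts injectivity.

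Each endpoint of $a$ can now be joined to $\partial\Sigma$ by an arc in $\overline{\Sigma\setminus S^*}$. These two arcs can be chosen disjoint, because the first joins two distinct boundary circles of the component containing it and so does not separate that component. Add thin neighborhoods of the two arcs to $S^*$, and extend $a$ along them. This changes the pair $(S^*,a)$ by an isotopy. Afterwards $a$ has a rectangular neighborhood $R\subset S^*$ whose two ends $I_1,I_2$ lie in $\partial\Sigma$.

Let $\Sigma'$ be a close push-off of $\Sigma$ to the side on which the plumbing takes place, and let $R'\subset\Sigma'$ be the push-off of $R$. Attach positive bands $B_1$ and $B_2$ over $I_1$ and $I_2$. By Lemma \ref{lem:adm}, the connected surface
$$\widetilde\Sigma=\Sigma\cup\Sigma'\cup B_1\cup B_2$$
is admissible on $2^{k+1}$ strands. It contains
$$H=R\cup B_1\cup R'\cup B_2 .$$
Let $\mathcal B$ be the ball swept out as $R$ is pushed to $R'$, enlarged slightly beyond $R'$ and around the two bands. Then $\mathcal B\cap S^*=R$. Inside $\mathcal B$, the surface $H$ consists of two parallel, coherently oriented disks joined by two positive half-twisted bands. It is thus the standard Seifert surface for the closure of $\sigma_1^2$, which is the positive Hopf band. Its core runs along $a$, over $B_1$, back along the push-off of $a$, and over $B_2$. Hence $S^*\cup H\subset\widetilde\Sigma$ is the required plumbing.

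Finally, $H_1(S^*\cup H)$ is the direct sum of $H_1(S^*)$ and the group generated by the core of $H$. The first summand injects into $H_1(\widetilde\Sigma)$, since $\widetilde\Sigma$ is obtained from $\Sigma\sqcup\Sigma'$ by attaching one-handles. A cocore of $B_1$ is a proper arc in $\widetilde\Sigma$ which meets the core of $H$ once and misses $S^*$. So the whole group injects. All the push-offs may be taken as small as we like, which gives the last statement.
\end{proof}

\subsection{Overtwisted open books}
We need the following two parts of the Giroux correspondence. See \cite{Et} for an exposition, and \cite{BHH,LV} for complete proofs of the second.

\begin{theorem}[Giroux \cite{Gi}]\label{thm:giroux}
Let $\xi$ be a positive, cooriented contact structure on $Y$.
\begin{enumerate}
\item[(a)] Every Legendrian knot $\Lambda$ lies in the one-skeleton of a contact cell decomposition, and the ribbon of this one-skeleton is a page of an open book supporting $\xi$. Along $\Lambda$, the page framing is the contact framing.
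\item[(b)] Any two open books supporting $\xi$ become isotopic after finitely many positive stabilizations of each.
\end{enumerate}
\end{theorem}

We say that a simple closed curve $c$ in the interior of a surface $S\subset Y$ is a \emph{twisting loop} if $[c]\ne0$ in $H_1(S)$, and $c$ bounds an embedded disk in $Y$ which induces the same framing on $c$ as $S$ does. The disk is allowed to intersect $S$.

\begin{lemma}\label{lem:loop}
If $F$ is a page of an open book supporting an overtwisted contact structure, then some surface obtained from $F$ by positive Hopf plumbings contains a twisting loop.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the Legendrian boundary of an overtwisted disk, so that its contact framing is the disk framing. Theorem \ref{thm:giroux}(a) gives a page $F'$ containing $\Lambda$ with this framing. The page retracts onto a graph in which $\Lambda$ is an embedded cycle, so $[\Lambda]\neq0$ in $H_1(F')$. Thus $\Lambda$ is a twisting loop in $F'$. It remains one after any plumbing, since plumbing only attaches a one-handle to the surface. Now apply Theorem \ref{thm:giroux}(b) to $F$ and $F'$.
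\end{proof}

\begin{prop}\label{prop:excess}
Suppose that a surface obtained from $F$ by $k$ positive Hopf plumbings contains a twisting loop, and put $N_0=2^k$.
\begin{enumerate}
\item[(a)] There is a braid $\beta\in B_{N_0}$ whose image in $B_n$ has excess at least $2$, for every $n\ge N_0$.
\item[(b)] For every $n\ge N_0$ there is a braid in $B_n$ of excess at least $2\lfloor n/N_0\rfloor$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{prop:plumb} there is a connected surface $\Sigma$, admissible on $N_0$ strands, which contains a twisting loop $c$. Let $\beta$ be a braid whose closure is $\partial\Sigma$, and let $A\subset\Sigma$ be an annular neighborhood of $c$. Since $[c]\ne0$ and $\Sigma$ has no closed component, every component of $\Sigma\setminus A$ meets $\partial\Sigma$.

Fix $m\ge1$ and $r\ge0$, and put $n=mN_0+r$. We may assume that $\Sigma$ is very close to $F$ and that $\partial\Sigma$ is very close to $K$. Let $\Sigma_{m,r}$ be the disjoint union of $m$ close parallel copies of $\Sigma$ and $r$ more distant push-offs of $F$. By Lemma \ref{lem:adm}(a) and \eqref{eq:writhe}, this surface is admissible on $n$ strands. When $m=1$, its boundary is the closure of the image of $\beta$ in $B_n$.

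Let $A_1,\dots,A_m$ be the copies of $A$ in $\Sigma_{m,r}$. Their $2m$ boundary curves are parallel copies of $c$ with respect to the surface framing. This is also the framing induced by a disk bounded by $c$, so the curves form an unlink, and $\chi_4$ of this link is $2m$. Lemma \ref{lem:replace}, applied to $A_1\cup\dots\cup A_m$, gives
$$e(\partial\Sigma_{m,r})=\chi_4(\partial\Sigma_{m,r})-\chi(\Sigma_{m,r})\ge 2m.$$
Taking $m=1$ proves (a), and taking $m=\lfloor n/N_0\rfloor$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ot}]
Let $F$ be the fiber. By Lemma \ref{lem:loop}, Proposition \ref{prop:excess} applies, and gives $N_0$ and $\beta$. Choose $q_0\ge1$ such that $\delta_{N_0}^{q_0}$ is the product of $\beta$ and a positive word, and put $N=\max(N_0,q_0)$.

If $n,q\ge N$, then the word $\delta_n^q$ is obtained from $\delta_{N_0}^{q_0}$ by inserting positive generators. Lemma \ref{lem:mono} and Proposition \ref{prop:excess}(a) give $e(\delta_n^q)\ge2$, and (i) follows from \eqref{eq:excess}.

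For (ii), there is nothing to prove if $n<N$. Otherwise, Lemma \ref{lem:mono} and Proposition \ref{prop:excess}(b) give
$$e(\delta_n^q)\ge2\lfloor n/N_0\rfloor\ge2\lfloor n/N\rfloor$$
for all large $q$, and we use \eqref{eq:excess} again.
\end{proof}

\noindent{\bf Remark:} Suppose that the fiber is a plumbing of a negative Hopf band with another surface, as for the figure-eight knot and the left-handed trefoil. Take its boundary sum with a positive Hopf band. The band sum of the two cores is a twisting loop, so $k=1$ and $\beta=\sigma_1^2$. Hence already $g_4(K_{2,3})<g(K_{2,3})$. In general our argument gives no bound on $N$, because Theorem \ref{thm:giroux}(b) gives none on $k$.

\subsection{Slice-torus invariants}\label{sec:st}
We now take $Y=S^3$. Every slice-torus invariant satisfies the slice-Bennequin inequality
\begin{equation}\label{eq:sb}
\slk(T)\le2\nu(T)-1
\end{equation}
for knots $T$ transverse to the standard contact structure. See \cite{Liv,Lew} for closed braids in $S^3$; every transverse knot is transversely isotopic to such a braid \cite{Be}.

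\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (a). Then $\xi_K$ is the standard structure \cite{El}, and the binding $K$ is transverse with $\slk(K)=-\chi(F)$. A closed $n$-braid $L$ which is $C^1$-close to $K$ is transverse as well. Its push-off in a constant direction of the $D^2$ factor of $V$ links it $w(L)$ times. A global trivialization of the contact structure winds $\slk(K)$ times relative to that direction along each of the $n$ strands. Therefore $\slk(L)=n\slk(K)+w(L)$. For the cable this gives
$$\slk(K_{n,q})=-n\chi(F)+q(n-1)=2g(K_{n,q})-1.$$
Together with \eqref{eq:sb} and $\nu\le g_4\le g$, this proves (b).

Clearly (b) implies (c), and (c) implies (d) because $\nu\le g_4\le g$. If $\xi_K$ is overtwisted, then Theorem \ref{thm:ot}(i) gives $g_4(K_{n,n+1})<g(K_{n,n+1})$ for all $n\ge N$. Hence (d) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
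That (a) implies (b) is part of Theorem \ref{thm:main}. Conversely, assume (b), and suppose that $K$ is fibered, $\nu(K)=g(K)$, and $\xi_K$ is overtwisted. By Lemma \ref{lem:loop} and Proposition \ref{prop:excess}(a), there are $k\ge0$ and $\beta\in B_{2^k}$ with $e(\beta)\ge2$. Choose $M\ge1$ such that $\beta^{-1}\Delta_{2^k}^{2M}$ is a positive braid.

For $\gamma\in B_n$, let $\gamma^{(2)}\in B_{2n}$ be the braid obtained by replacing each strand with two strands parallel in the plane of the diagram. Define positive braids $\pi_j,\beta_j\in B_{2^j}$ by
$$\pi_0=1,\qquad \pi_{j+1}=\pi_j^{(2)}\sigma_1,\qquad \beta_j=\Delta_{2^j}^{2M}\pi_j,$$
and let $K_j\subset V$ be the closure of $\beta_j$, so that $K_0=K$. The full twists satisfy
$$\Delta_{2n}^2=(\Delta_n^2)^{(2)}\,\sigma_1^2\sigma_3^2\cdots\sigma_{2n-1}^2 .$$
Thus $\beta_{j+1}$ is $\beta_j^{(2)}$ with $2^{j+1}M+1$ positive crossings inserted between paired strands. The blackboard framing of $K_j$ is $w(\beta_j)$, so $K_{j+1}$ is the $(2,q_j)$ cable of $K_j$, where
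$$q_j=2w(\beta_j)+2^{j+1}M+1$$
is odd and positive. By induction and (b), every $K_j$ is a fibered knot with $\nu(K_j)=g(K_j)$. In particular, $g_4(K_k)=g(K_k)$.

On the other hand,
$$w(\beta_{j+1})=2w(\beta_j)+q_j\qquad\text{and}\qquad 1-2g(K_{j+1})=2\bigl(1-2g(K_j)\bigr)-q_j .$$
By induction, $1-2g(K_j)=2^j\chi(F)-w(\beta_j)$. It follows that
$$e(\beta_k)=2\bigl(g(K_k)-g_4(K_k)\bigr)=0.$$
But $\beta_k$ is the product of $\beta$ and the positive braid $\beta^{-1}\Delta_{2^k}^{2M}\pi_k$. Lemma \ref{lem:mono} gives $e(\beta_k)\ge e(\beta)\ge2$, a contradiction.
\end{proof}

\end{document}
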